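\documentclass[prd,a4paper,aps,onecolumn,nofootinbib]{revtex4}
\usepackage{amsmath,amssymb}

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\bea}{\begin{eqnarray}}
\newcommand{\eea}{\end{eqnarray}}
\newcommand{\Mp}{M_{Pl}}
\newcommand{\bk}{{\bf k}}

\begin{document}
\title{Bimetric varying speed of light theories and primordial fluctuations to all orders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The minimal bimetric varying speed of light (VSL) theory is known to produce a scale-invariant power spectrum and bispectrum for any constant equation of state $w$. We extend this result to the whole hierarchy of correlators. We first show that, when sound is much faster than gravity, the gravitational constraints can be solved to all orders in the curvature perturbation $\zeta$, with no slow-roll approximation. What remains is a local Lagrangian proportional to $e^{3\zeta}\zeta'^2-e^{\zeta}(\nabla\zeta)^2$. On scaling backgrounds every tree-level correlator is then fixed by the amplitude and tilt of the power spectrum, independently of $w$. In the minimal model all of them are scale-invariant, and we give the trispectrum in closed form. Finally we find the exact large amplitude behaviour of the Euclidean action of that model. With the usual saddle point prescription, the probability of a profile $\zeta=\lambda f$ falls like $\exp[-|\lambda|^3\int|\nabla f|^3d^3x/(6\pi^2{\cal P})]$, where ${\cal P}$ is the power spectrum. This is faster than any Gaussian.
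\end{abstract}
\maketitle

\section{Introduction}

In~\cite{mag} Magueijo showed that the simplest bimetric varying speed of light (VSL) theory generates scale-invariant density fluctuations without inflation. In the gravity frame the theory is a Dirac-Born-Infeld (DBI) model with a reversed coupling, and its speed of sound obeys the law $c_s\propto\rho$ singled out in~\cite{csdot}. The appeal of the result lies in its universality: it holds for any constant equation of state $w$. It is, however, a statement about linear perturbations. Here we ask how much of it survives in the non-linear theory.

The answer is known at one further order. Building on~\cite{KP}, Magueijo, Noller and Piazza~\cite{MNP} found that for $c_s\gg1$ the bispectrum is also scale-invariant and independent of $w$, and they extended the calculation to small tilts (see also~\cite{NM}). This could not have been taken for granted. With a rapidly varying subluminal $c_s$ the bispectrum runs strongly even when the power spectrum is flat~\cite{KP,JK}, and in other superluminal models it depends on $w$~\cite{bessada}. The bispectrum is also known for a thermal version of the theory~\cite{AM,mylova}. We are not aware of any result beyond the three-point function for these non-inflationary backgrounds.

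More has been done for inflation. The trispectrum of slowly rolling $K$-essence was computed in~\cite{chen,arroja}. Rare, large fluctuations have been studied semiclassically in~\cite{celoria,crem}, and bounds on tails in DBI inflation are discussed in~\cite{green}. The methods of~\cite{chen,arroja,celoria,crem} rely on gravity decoupling as $w\to-1$, and so cannot be used in a decelerating universe. The non-linear gradient expansion~\cite{LMS,taka} needs no such limit, but it applies only once the modes are outside the sound horizon, when their statistics have already been set.

In this paper we use $1/c_s^2$ as the only small parameter. We obtain the action for the curvature perturbation to all orders in its amplitude, valid through sound horizon crossing and with the gravitational back-reaction included. It has just two terms. From it we deduce that the universality found in~\cite{mag,MNP} for $n=2,3$ holds for the tree-level $n$-point function for {\it every} $n$, with no expansion in the tilt. The action is simple enough that we can also go beyond any finite order, and obtain both the exponent and the coefficient of the semiclassical tail of the distribution.

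We begin by recalling the bimetric backgrounds (Section~\ref{SBim}) and the known low order results (Section~\ref{low}). The non-linear action is derived in Section~\ref{all}. In Section~\ref{map} we use it to map different equations of state onto one another, and in Section~\ref{tri} we evaluate the trispectrum. Section~\ref{tail} deals with large fluctuations. The scope of the results is reviewed in a closing discussion.

Our signature is $(+---)$, the speed of gravity is 1, and $\Mp^2=1/(8\pi G)$. As in~\cite{mag,MNP} we take matter to be subdominant, the scalar modes to start in their vacuum, and free gravitational waves to be absent.

\section{Bimetric VSL backgrounds}\label{SBim}

In the theories of~\cite{CM,mag} gravity is governed by the Einstein-Hilbert action for $g_{\mu\nu}$, while matter couples to $\hat g_{\mu\nu}=g_{\mu\nu}+B\,\partial_\mu\phi\,\partial_\nu\phi$, with $B>0$. The dynamics proposed in~\cite{mag} consists of one volume term for each metric,
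\be\label{Sphi}
S_\phi=\int d^4x\left[\frac{\sqrt{-\hat g}}{B}-\sqrt{-g}\,U\right]
=\int d^4x\sqrt{-g}\left[\frac{\sqrt{1+2BX}}{B}-U\right],
\ee
where $X=\frac12\partial_\mu\phi\,\partial^\mu\phi$ and $U(\phi)$ is the total potential in the gravity frame. We allow $B$ to depend on $\phi$. In the minimal model it is a constant.

On a flat, expanding Friedmann background $c_s^2=1+B\dot\phi^2$. With $\epsilon=-\dot H/H^2=\frac32(1+w)$ the Friedmann equations read
\be\label{fried}
3\Mp^2H^2=U-\frac{1}{Bc_s}\;,\qquad
2\Mp^2\epsilon H^2=\frac{c_s^2-1}{Bc_s}\;.
\ee
They can be read backwards: any histories $H(t)$ and $c_s(t)$ with $\epsilon>0$ and $c_s>1$ determine $B$, $U$ and $\dot\phi^2$, and thus a model. Scaling solutions were constructed in this way in~\cite{KP,BKSW,MNP}.

For constant $B$ and $\epsilon$, and $c_s\gg1$, one finds $c_s\approx2B\Mp^2\epsilon H^2\propto\rho$ and
\be
U=\frac{3\phi^2}{4B\Mp^2}+\frac{1+2\epsilon}{\epsilon^2}\frac{\Mp^2}{B\phi^2}+\dots
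\ee
The first term is the mass term of~\cite{mag}. There is no constant term, and $w$ is selected by the small correction, in line with the exact potentials in~\cite{MNP}. This is what we shall call the minimal model.

\section{The decaying speed of sound mechanism at low orders}\label{low}

Following~\cite{KP} we use the time variable $dy=c_s\,dt/a$, and denote $\partial/\partial y$ by a prime. The quadratic action for the curvature perturbation is~\cite{GM}
\be\label{S2}
S^{(2)}=\int dy\,d^3x\;Q\left[\zeta'^2-(\nabla\zeta)^2\right],\qquad
Q=\frac{\Mp^2\,\epsilon\,a^2}{c_s}\;.
\ee
Let $\epsilon$ and $\epsilon_s=\dot c_s/(Hc_s)$ be constant, with $\epsilon+\epsilon_s<1$. Then $y=c_s/[(\epsilon+\epsilon_s-1)aH]$ increases from $-\infty$ towards 0, and
\be\label{Qpow}
Q=Q_0(-y)^{1-2\nu}\;,\qquad
n_S-1=3-2\nu=\frac{2\epsilon+\epsilon_s}{\epsilon+\epsilon_s-1}\;.
\ee
Vacuum fluctuations freeze when $k|y|\sim1$, leaving the dimensionless spectrum
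\be\label{spec}
{\cal P}(k)=\frac{\Gamma(\nu)^2}{2\pi^3Q_0}\left(\frac k2\right)^{3-2\nu}.
\ee
The minimal model has $\epsilon_s=-2\epsilon$, so that $\nu=3/2$ and
\be
{\cal P}=\frac{1}{8\pi^2Q_0}=\frac{(1+\epsilon)^2}{16\pi^2\epsilon^2B\Mp^4}\;.
\ee

For this model we write the next two connected correlators in the conventions of~\cite{MNP,chen},
\be\label{conv}
\langle\zeta^3\rangle=(2\pi)^7\delta^3\Big(\sum_i\bk_i\Big)\frac{{\cal P}^2{\cal A}}{\prod_ik_i^3}\;,\qquad
\langle\zeta^4\rangle=(2\pi)^9\delta^3\Big(\sum_i\bk_i\Big)\frac{{\cal P}^3{\cal T}}{\prod_ik_i^3}\;.
\ee
With $k_T=\sum_ik_i$, the result of~\cite{MNP} for $c_s\to\infty$ is
\be\label{AMNP}
{\cal A}=-\frac18\sum_ik_i^3+\frac1{k_T}\sum_{i<j}k_i^2k_j^2-\frac1{2k_T^2}\sum_{i\ne j}k_i^2k_j^3\;.
\ee
It was obtained by taking the limit of the general cubic action term by term. That route quickly becomes impractical at higher orders, so we shall take the limit before expanding in $\zeta$.

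\section{The (anti-)DBI model to all orders}\label{all}

We use slices of constant $\phi$, as in the effective theory of inflation~\cite{eft}, and write
\be
ds^2=N^2dt^2-h_{ij}(dx^i+N^idt)(dx^j+N^jdt)\;.
\ee
From now on $R$ and $D_i$ are the curvature and covariant derivative of $h_{ij}$. The extrinsic curvature has trace $K$ and traceless part $\sigma_{ij}$, with $\sigma^2=\sigma_{ij}\sigma^{ij}$. The symbols $a$, $H$, $\epsilon$ and $c_s$ always refer to the background, which in this Section need not be a scaling solution. The action is
\be
S=\int dt\,d^3x\sqrt h\left[\frac{\Mp^2}{2}N\left(R+\sigma^2-\frac23K^2\right)+Np\right],
\ee
where $Np=B^{-1}\sqrt{N^2+c_s^2-1}-NU$. Eliminating $B$ and $U$ with (\ref{fried}) gives
\be\label{Np}
\frac{Np}{\Mp^2}=2\epsilon H^2-3H^2N+\frac{\epsilon H^2}{c_s^2}{\cal F}(N)\;,
\ee
with
\be\label{calF}
{\cal F}(N)=\frac{2(N-1)^2}{\sqrt{1+(N^2-1)/c_s^2}+1+(N-1)/c_s^2}
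=(N-1)^2+O(c_s^{-2})\;.
\ee
The last step does not require $N-1$ to be small.

We now complete the square,
\be
-\frac N3K^2-3H^2N=-\frac N3(K-3H)^2-2HNK\;.
\ee
Since $\sqrt h\,NK=\partial_t\sqrt h-\partial_i(\sqrt hN^i)$, the combination $\sqrt h\,(2\epsilon H^2-2HNK)$ equals $-2\partial_t(H\sqrt h)$ plus a spatial divergence. Boundary terms that depend only on $h_{ij}$ change the phase of the wave function and do not affect correlators of $\zeta$, so we drop them. This leaves, with no approximation, $S=S_0+S_1$, where
\bea
S_0&=&\Mp^2\int dt\,d^3x\sqrt h\,N\left[\frac12\sigma^2-\frac13(K-3H)^2\right],\label{S0}\\
S_1&=&\Mp^2\int dt\,d^3x\sqrt h\left[\frac12NR+\frac{\epsilon H^2}{c_s^2}{\cal F}(N)\right].\label{S1}
\eea

A mode near the sound horizon has $k/(aH)\sim1/c_s$, so the two terms in $S_1$ are comparable, and both are small compared with $S_0$. To make this precise we rescale
\be
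c_s(t)\to\ell\,c_s(t)\;,\qquad x^i\to\ell\,x^i\;,\qquad N^i\to\ell\,N^i\;,
\ee
at fixed $a(t)$ and fixed final time. This preserves $ky$. Up to an overall factor, which only sets the amplitude of the fluctuations, the action becomes $\ell^2S_0+S_1+O(\ell^{-2})$, with ${\cal F}=(N-1)^2$ in $S_1$. By large sound speed we mean the limit $\ell\to\infty$.

We fix the spatial gauge by setting $h_{ij}=a^2e^{2\zeta}(e^\gamma)_{ij}$, with $\gamma_{ij}$ transverse and traceless~\cite{malda}. We also trade the lapse for
\be
N_1=N-1-\frac1H\left(\dot\zeta-N^i\partial_i\zeta-\frac13\partial_iN^i\right),
\ee
so that $N(K-3H)=-3HN_1$. Let us call $N_1$, $N^i$ and $\gamma_{ij}$ the auxiliary fields. When they vanish so do $\sigma_{ij}$ and $K-3H$, whatever the value of $\zeta$. Therefore {\it every term in $S_0$ contains at least two auxiliary fields}. The quadratic part of $S_0$ is
\be
\Mp^2\int dt\,d^3x\,a^3\left[\frac18\dot\gamma_{ij}^2
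+\frac14(\partial_iN^j)^2+\frac1{12}(\partial_iN^i)^2-3H^2N_1^2\right],
\ee
which can be inverted at non-zero momentum. For $\gamma_{ij}$ we use the retarded inverse, since there are no free gravitational waves.

The auxiliary propagators are thus of order $\ell^{-2}$ and the vertices from $S_0$ of order $\ell^2$. The $\zeta$ propagator and all other vertices, including any quadratic terms in $S_1$ with auxiliary legs, are at most of order 1. Take a tree diagram whose external legs are all $\zeta$, and consider a maximal connected cluster of auxiliary lines in it. If the cluster has $V$ vertices it has $V-1$ lines. At least two of its vertices are end points with a single auxiliary leg, and these cannot come from $S_0$. The cluster therefore carries at most a factor
\be
\ell^{2(V-2)}\,\ell^{-2(V-1)}=\ell^{-2}\;.
\ee
Hence, for any number of external legs, the leading result is found by setting the auxiliary fields to zero:
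\be\label{sol0}
h_{ij}=a^2e^{2\zeta}\delta_{ij}\;,\qquad N^i=0\;,\qquad N=1+\frac{\dot\zeta}{H}\;.
\ee
The slices are shear-free and have constant mean curvature, the latter being a familiar property of the cuscuton~\cite{cusc}.

It remains to evaluate $S_1$ on (\ref{sol0}). Let $E=\int d^3x\,e^\zeta(\nabla\zeta)^2$. Then
\be
\sqrt h\,R=-2a\,e^\zeta\left[2\nabla^2\zeta+(\nabla\zeta)^2\right]=2a\frac{\delta E}{\delta\zeta}\;,
\qquad\int d^3x\sqrt h\,R=2aE\;.
\ee
The curvature term in (\ref{S1}) is thus $\Mp^2\int dt\,(aE+a\dot E/H)$. Because $d(a/H)/dt=a(1+\epsilon)$, an integration by parts turns it into $-\Mp^2\int dt\,\epsilon aE$. The other term has density $\Mp^2\epsilon a^3e^{3\zeta}\dot\zeta^2/c_s^2$. Changing to $y$ we arrive at our central result:
\be\label{main}
\boxed{\;S=\int dy\,d^3x\;Q(y)\left[e^{3\zeta}\zeta'^2-e^{\zeta}(\nabla\zeta)^2\right]\;}
\ee
{\it At large sound speed this is the action to all orders in $\zeta$, for any $B(\phi)$ and any expansion history. The background enters only through the function $Q$ which already appears in linear theory.} The equation of motion, written in terms of $t$, is
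\be\label{eom}
\frac1{a^3}\partial_t\left(\frac{a^3\epsilon\dot\zeta}{c_s^2}\right)
+\frac32\frac{\epsilon\dot\zeta^2}{c_s^2}+\frac\epsilon4R=0\;.
\ee

Later we shall need large values of $\zeta$, so we also derive (\ref{eom}) without diagrams. For $N^i=0$ Einstein's equations are $\dot h_{ij}=2NK_{ij}$ together with
\bea
R+\tfrac23K^2-\sigma^2&=&2\rho/\Mp^2\;,\label{E1}\\
\dot K&=&D^2N-N\left[\tfrac13K^2+\sigma^2+(\rho+3p)/(2\Mp^2)\right],\label{E2}\\
\partial_t(\sqrt h\,\sigma^i_j)&=&-\sqrt h\left[NR^i_j-D^iD_jN\right]^{TF},\label{E3}\\
D_j\sigma^j_i&=&\tfrac23\partial_iK\;.\label{E4}
\eea
Here $TF$ denotes the trace-free part, $p$ is given by (\ref{Np}), and $\rho=-\partial(Np)/\partial N$. At order $\ell^0$ they are solved by (\ref{sol0}) for arbitrary $\zeta$. Now let $\sigma^i_j$ and $K_1=K-3H$ be of order $\ell^{-2}$. The corrections they induce in $h_{ij}$ enter (\ref{E1})--(\ref{E4}) only at order $\ell^{-4}$. At order $\ell^{-2}$ the first two equations give
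\be\label{K1}
K_1=-\frac{R}{4H}-\frac{\epsilon\dot\zeta}{c_s^2}\;,\qquad
\dot K_1=D^2N-2HNK_1+\frac{\epsilon}{c_s^2}\left(H\dot\zeta-\frac12\dot\zeta^2\right).
\ee
Since $\dot h_{ij}=2HNh_{ij}$ at leading order, we have $\dot R=-2HNR-4HD^2N$. Inserting the first relation in (\ref{K1}) into the second, the terms in $D^2N$ and $NR$ cancel and we are left with (\ref{eom}).

In the same way (\ref{E3}) becomes $\partial_t(\sqrt h\,\sigma^i_j)=-H^{-1}\partial_t(\sqrt h\,[R^i_j]^{TF})$, which gives the shear by quadrature. For a traceless tensor in a conformally flat metric $\sqrt hD_j\sigma^j_i=\partial_j(\sqrt h\,\sigma^j_i)$, and the Bianchi identity gives $D_j[R^j_i]^{TF}=\partial_iR/6$. With these, the time derivative of $\sqrt h\,(D_j\sigma^j_i-\frac23\partial_iK)$ is $\frac23\sqrt h$ times the gradient of the left side of (\ref{eom}). So (\ref{E4}) is preserved, and every solution of (\ref{eom}), of any amplitude, solves all of Einstein's equations up to terms of order $\ell^{-4}$.

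\section{The mapping between different equations of state}\label{map}

By (\ref{main}), two bimetric models with the same $Q(y)$ have the same non-linear dynamics for $\zeta$, however different their expansion histories. We now draw the consequences for the scaling backgrounds (\ref{Qpow}), taking $1<\nu<2$, that is, $0<n_S<2$.

At tree level the vacuum wave function for a final profile $\zeta_0({\bf x})$ is $\Psi=e^{iS}$, evaluated on the solution that ends at $\zeta_0$ and decays as $y\to-\infty(1-i0)$~\cite{malda}. We may add $Qe^{\zeta_0}(\nabla\zeta_0)^2$ to the Lagrangian, as this changes only the phase of $\Psi$. The equation of motion gives $\zeta-\zeta_0=O(y^2)$ at late times, so the integrand is now $O(|y|^{3-2\nu})$. Having taken $\ell\to\infty$, we can therefore send the final time to $y=0$. Afterwards $\zeta$ is conserved non-linearly as long as the evolution is adiabatic~\cite{LMS}.

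Rotating the contour to $y=i\tau$ gives $iS=Q_0e^{i\pi(\nu-1/2)}W$, with the real functional
\be\label{W}
W[\zeta_0]=\int_0^\infty d\tau\,\tau^{1-2\nu}\int d^3x
\left[e^{\zeta_0}(\nabla\zeta_0)^2-e^\zeta(\nabla\zeta)^2-e^{3\zeta}(\partial_\tau\zeta)^2\right]
\ee
evaluated at its stationary point. The probability distribution is
\be\label{prob}
|\Psi|^2\propto\exp\left(-2Q_0|\sin\pi\nu|\,W[\zeta_0]\right).
\ee
The only parameter in $W$ is $\nu$. Expand it as
\be
W=\sum_{n\ge2}\frac1{n!}\int\prod_{i=1}^n\left[\frac{d^3k_i}{(2\pi)^3}\,\zeta_0(\bk_i)\right]
(2\pi)^3\delta^3\Big(\sum_i\bk_i\Big)W_n(\bk_1,\dots,\bk_n)\;.
\ee
Rescaling $\tau$ and ${\bf x}$ together shows that each $W_n$ is homogeneous of degree $2\nu$ in the momenta. A tree diagram for the $n$-point function of (\ref{prob}) has $n-1$ more propagators than vertices, so it scales like $(Q_0k^{2\nu})^{1-n}$. Using (\ref{spec}) to eliminate $Q_0$, the connected correlators are
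\be\label{univ}
\langle\zeta_{\bk_1}\cdots\zeta_{\bk_n}\rangle=(2\pi)^3\delta^3\Big(\sum_i\bk_i\Big)
\left[\frac{{\cal P}(k_T)}{k_T^3}\right]^{n-1}{\cal S}_n\!\left(\frac{\bk_i}{k_T};\,n_S\right),
\ee
where the shapes ${\cal S}_n$ depend on nothing else. {\it At large sound speed every tree-level correlator is fixed by the amplitude and tilt of the power spectrum. In the minimal model all of them are scale-invariant, with shapes that do not depend on $w$.}

The independence of $w$ is a special property of the bimetric action. Any $K$-essence Lagrangian can be cast in the form (\ref{Np}) with ${\cal F}=(N-1)^2+O((N-1)^3)$. Suppose that at large $c_s$ we had instead ${\cal F}\to(N-1)^2+f_j(N-1)^j+\dots$, with $j\ge3$ and a fixed constant $f_j\ne0$. The argument of Section~\ref{all} would still give $N-1=\dot\zeta/H$, which for $n_S=1$ is $-(1+\epsilon)y\zeta'$. Evaluating the new vertex on the linear modes $(1+k\tau)e^{-k\tau}$ adds to $W_j$ a non-zero multiple of
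\be
f_j\,(1+\epsilon)^{j-2}\,\frac{\prod_ik_i^2}{k_T^{2j-3}}\;,
\ee
so the $j$-point function would reveal $w$. For $j=3$ this is the term found in~\cite{bessada}. The volume element of $\hat g_{\mu\nu}$ removes all such terms at once, through (\ref{calF}).

\section{The trispectrum of the minimal model}\label{tri}

From here on we set $\nu=3/2$, so that $|\Psi|^2\propto\exp[-W/(4\pi^2{\cal P})]$. In terms of $\chi=2(e^{\zeta/2}-1)$ the functional (\ref{W}) is a polynomial,
\be\label{Wchi}
W=\int\frac{d\tau\,d^3x}{\tau^2}\left[(\nabla\chi_0)^2-(\nabla\chi)^2
-\left(1+\frac\chi2\right)^4(\partial_\tau\chi)^2\right],
\ee
and four vertices generate the entire hierarchy. We write $\widetilde W_n$ for the coefficients of $W$ in powers of $\chi_0$.

The linear modes are $b_k=(1+k\tau)e^{-k\tau}$, and the propagator is built from $b_k$ and $b_{-k}$. Since $\partial_\tau b_k=-k^2\tau e^{-k\tau}$, the two derivatives at each vertex cancel its factor $\tau^{-2}$. This also holds for the contact term $\tau^2\delta(\tau-\tau')$ in a twice differentiated propagator. All integrands are then polynomials times exponentials. Thus every tree-level correlator is a rational function of the moduli of the momenta and of their partial sums.

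The first two coefficients are
\be\label{W23}
\widetilde W_2=2k^3\;,\qquad
\widetilde W_3=-4\sum_{\rm cyclic}k_2^2k_3^2\left(\frac1{k_T}+\frac{k_1}{k_T^2}\right).
\ee
Substituting $\chi=\zeta+\zeta^2/4+\zeta^3/24+\dots$ gives $W_2=2k^3$ and $W_3=\widetilde W_3+\sum_ik_i^3$. The bispectrum is ${\cal A}=-W_3/8$, which is precisely (\ref{AMNP}).

At fourth order the vertex $\frac32\chi^2(\partial_\tau\chi)^2$ contributes
\be\label{Wc}
\widetilde W_4^{c}=-6\sum_{i<j}k_i^2k_j^2\left(\frac1{k_T}+\frac{k_l+k_m}{k_T^2}+\frac{2k_lk_m}{k_T^3}\right),
\ee
where $l$ and $m$ label the other two legs. There are also three exchange channels. Consider the one with $s=|\bk_1+\bk_2|$. Varying the cubic vertex $2\tau^{-2}\chi(\partial_\tau\chi)^2$ and using the linear equation, we find that legs 1 and 2 produce the source
\be
J_{12}=-\frac4{\tau^2}\left[\partial_\tau b_{k_1}\partial_\tau b_{k_2}+(k_1^2+k_2^2)\,b_{k_1}b_{k_2}\right].
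\ee
The channel contributes $\frac12\int d\tau\,d\tau'J_{12}\,G\,J_{34}$, where $G$ is the Dirichlet Green's function of $-\partial_\tau\tau^{-2}\partial_\tau+s^2\tau^{-2}$. It has the standard spectral form
\be
G=\frac2\pi\int_0^\infty d\omega\,\frac{g_\omega(\tau)g_\omega(\tau')}{\omega^2(\omega^2+s^2)}\;,\qquad
g_\omega=\sin\omega\tau-\omega\tau\cos\omega\tau\;.
\ee
With $k_L=k_1+k_2$, elementary integration gives
\be
\int_0^\infty d\tau\,J_{12}\,g_\omega=-4\omega^3\,{\cal O}_L\frac1{k_L^2+\omega^2}\;,\qquad
{\cal O}_L=k_1^2+k_2^2-\frac{k_1k_2(k_1^2+k_1k_2+k_2^2)}{k_1+k_2}\frac{\partial}{\partial k_L}\;.
\ee
Define $k_R=k_3+k_4$ and ${\cal O}_R$ in the same way. The integral over $\omega$ can be done by residues, and the channel contributes
\be\label{Ws}
\widetilde W_4^{s}=8\,{\cal O}_L{\cal O}_R\left\{\frac1{k_L+k_R}\left[1-\frac{s^2}{(k_L+s)(k_R+s)}\right]\right\}.
\ee
Returning to $\zeta$, and writing $\sum_s$ for the sum over the three channels, we have
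\be\label{W4}
W_4=\widetilde W_4^c+\sum_s\left(\widetilde W_4^s+\frac{s^3}2\right)
+\frac12\sum_{i<j}\widetilde W_3(k_i,k_j,|\bk_i+\bk_j|)+\frac12\sum_ik_i^3\;.
\ee
The Gaussian average with weight (\ref{prob}) then gives the trispectrum (\ref{conv}):
\be\label{T}
{\cal T}=-\frac{W_4}{16}+2\sum_s\frac{{\cal A}(k_1,k_2,s)\,{\cal A}(k_3,k_4,s)}{s^3}\;.
\ee

Its size is conventionally measured by $t_{NL}$, the value of ${\cal T}$ when all $k_i=1$ and the channels have $s=1,1,\sqrt2$~\cite{chen}. There $\widetilde W_4^c=-117/8$. For $s=1$ we find $\widetilde W^s_4=349/36$ and $\widetilde W_3=-16/3$, while for $s=\sqrt2$ we find $\widetilde W_4^s=100\sqrt2-1061/8$ and $\widetilde W_3=20\sqrt2-36$. Hence $W_4=121\sqrt2-6175/36$ and
\be\label{tNL}
t_{NL}=\frac{289\sqrt2}{32}-\frac{7093}{576}\approx0.458
\ee
for every $w$, dust and radiation included.

This can be checked independently. A result valid for all $w$ must agree with slow-roll inflation as $w\to-1$. In Eq.~(3.34) of~\cite{chen} the slow-roll $t_{NL}$ is given as a sum of six terms, with numerical factors $0.250$, $0.420$, $0.305$, $0.0352$, $0.0508$ and $0.0503$. For a DBI Lagrangian continued to $c_s\to\infty$ the couplings multiplying them become $\frac14$, $\frac12$, $1$, $-\frac54$, $-\frac12$ and $-1$. The sum is $0.458$. That calculation uses a different gauge and a different set of vertices.

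\section{The non-perturbative tail}\label{tail}

When $\zeta_0$ is of order 1 or larger all the $W_n$ are equally important. The exponent in (\ref{prob}) is then of order $1/{\cal P}$, and rare fluctuations can be treated semiclassically by keeping the full Euclidean action, as advocated in~\cite{celoria}. In our case its asymptotic form can be found exactly. With $u=e^{\zeta/2}$ we have $W=4{\cal J}$, where
\be\label{J}
{\cal J}[u]=\int\frac{d\tau\,d^3x}{\tau^2}\left[|\nabla u_0|^2-|\nabla u|^2-u^4(\partial_\tau u)^2\right].
\ee
Here $u>0$, $u=u_0$ at $\tau=0$, and $u\to1$ at spatial infinity. Stationary points satisfy
\be\label{EL}
\tau^2u^2\,\partial_\tau\left(\tau^{-2}u^2\partial_\tau u\right)+\nabla^2u=0\;.
\ee

We first identify the stationary point selected by perturbation theory. Let $u_*$ solve (\ref{EL}), let $u$ be any competitor, and put $\Delta=u^3-u_*^3$. Integrating by parts,
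\be
{\cal J}[u_*]-{\cal J}[u]=\int\frac{d\tau\,d^3x}{\tau^2}\left[|\nabla(u-u_*)|^2+\frac19(\partial_\tau\Delta)^2
+\frac{2\nabla^2u_*}{3u_*^2}(u-u_*)^2(u+2u_*)\right].
\ee
Now $u_*^3(u-u_*)^2(u+2u_*)\le2\Delta^2$, and Hardy's inequality gives $\int\tau^{-2}(\partial_\tau\Delta)^2d\tau\ge\frac94\int\tau^{-4}\Delta^2d\tau$. The difference is therefore at least
\be
\int\frac{d\tau\,d^3x}{\tau^4}\,\Delta^2\left[\frac14-\frac{\tau^2}6\max(R_*,0)\right],
\ee
where $R_*=-8u_*^{-5}\nabla^2u_*$. So a solution with $\tau^2R_*<3/2$ everywhere is the unique global maximum of ${\cal J}$. This covers the perturbative solution, for which $\tau^2R_*$ is of the order of the amplitude of $\zeta_0$. We accordingly continue $W$ to arbitrary amplitudes by
\be\label{sup}
W[\zeta_0]=4\sup_u{\cal J}[u]\;.
\ee
The choice $u=u_0$ shows that $W\ge0$. As is customary, we assume that this real Euclidean branch continues to dominate the path integral. That assumption is needed only to interpret $W$ as a probability exponent.

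We shall prove that {\it for any smooth profile $f$ of compact support}
\be\label{cubic}
\boxed{\;\lim_{|\lambda|\to\infty}\frac{W[\lambda f]}{|\lambda|^3}=\frac23\int d^3x\,|\nabla f|^3\;}
\ee
Replacing $f$ by $-f$ if necessary, we may take $\lambda>0$. A steep profile is locally linear, so we first solve (\ref{EL}) for a linear $\zeta_0$. We then use that solution to bound $W$ from both sides.

\subsection{An exact solution}

For $\zeta_0=\kappa x$, with $\kappa>0$, set $u=u_0F(\xi)$ and $\xi=\kappa\tau/u_0^2$. In the rest of this Section a prime means $d/d\xi$. Equation (\ref{EL}) becomes
\be\label{ode}
\xi^2F^2(\xi^{-2}F^2F')'+\mu=0\;,\qquad
m=F-2\xi F'\;,\qquad\mu=\frac m4-\frac{\xi m'}2\;,
\ee
with $F(0)=1$. It is solved, in terms of a parameter $r\in[1,\infty)$, by
\be\label{wave}
\xi=2e^{r-1}\sqrt{\frac{r-1}{r+1}}\;,\qquad F_*^2=\frac{2e^{r-1}}{r+1}\;.
\ee
Indeed $d\ln\xi/dr=r^2/(r^2-1)$ and $F_*^2/\xi=(r^2-1)^{-1/2}$, so that
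\be\label{props}
\frac{\xi F_*'}{F_*}=\frac{r-1}{2r}\;,\qquad m=\frac{F_*}r\;,\qquad\mu=\frac{3r^2-2}{4r^3}\,m>0\;,
\ee
and differentiating
\be\label{mom}
\xi^{-2}F_*^2F_*'=\frac{e^{-3(r-1)/2}}{2^{5/2}\,r\sqrt{r-1}}
\ee
verifies (\ref{ode}). From now on $m$ and $\mu$ denote these fixed functions of $\xi$. We note that $|\xi m'|\le m$, that $F_*-1$ and $m-1$ are $O(\xi^2)$ at small $\xi$, and that $m\sim\xi^{1/2}(\ln\xi)^{-3/2}$ at large $\xi$. We shall need the integrals
\bea
I_1&=&\int_0^\infty\frac{d\xi}{\xi^2}\frac{1-m^2}4
=\frac14\lim_{r\to1}\left[\frac1{\xi(r)}-\int_r^\infty\frac{d\bar r}{(\bar r^2-1)^{3/2}}\right]=\frac14\;,\\
I_2&=&\int_0^\infty\frac{d\xi}{\xi^2}F_*^4F_*'^2
=\frac14\int_1^\infty\frac{dr}{(r-1)^{1/2}(r+1)^{5/2}}=\frac1{12}\;.
\eea

\subsection{The lower bound}

Let $u_0=e^{\lambda f/2}$, and let $\kappa({\bf x})$ be the square of a smooth function of compact support. We use the trial field
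\be
u=u_0F_T(\xi)\;,\qquad\xi=\frac{\lambda\kappa\tau}{u_0^2}\;,\qquad F_T(\xi)=F_*(\min(\xi,T))\;.
\ee
Where $\kappa=0$ it equals $u_0$ and contributes nothing. Elsewhere
\be
\nabla u=u_0\left[\frac\lambda2(F_T-2\xi F_T')\nabla f+\xi F_T'\frac{\nabla\kappa}\kappa\right].
\ee
Changing variables from $\tau$ to $\xi$ at each point,
\be
{\cal J}[u]=\lambda^3\int d^3x\left[I_1^T\kappa|\nabla f|^2-I_2^T\kappa^3\right]+O(\lambda^2)\;.
\ee
The remainder is controlled because $\nabla\kappa$ and $|\nabla\kappa|^2/\kappa$ are bounded, while $F_T'$ is $O(\xi)$ and vanishes for $\xi>T$. The constants $I^T_1$ and $I_2^T$ are $I_1$ and $I_2$ cut off at $\xi=T$, with an extra term $[1-F_*(T)^2]/(4T)$ in $I_1^T$. This term vanishes as $T\to\infty$. We let $\lambda\to\infty$, then $T\to\infty$, and finally $\kappa\to|\nabla f|$ uniformly. Since $4(I_1-I_2)=2/3$, the lower limit of $W/\lambda^3$ is at least the right side of (\ref{cubic}).

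\subsection{The upper bound}

Here we use convex duality. For any vector field ${\bf V}$ we have $-|\nabla u|^2\le|{\bf V}|^2-2{\bf V}\cdot\nabla u$. If ${\bf V}$ has compact spatial support, an integration by parts gives
\be\label{dual}
{\cal J}[u]\le\int\frac{d\tau\,d^3x}{\tau^2}\left[|{\bf V}-\nabla u_0|^2+2(u-u_0)\nabla\cdot{\bf V}-u^4(\partial_\tau u)^2\right].
\ee
No gradients of $u$ remain, so the right side can be bounded separately at each ${\bf x}$. Fix $\eta>0$ and choose
\be
\kappa=\sqrt{|\nabla f|^2+\eta^2}\;,\qquad\xi=\frac{\lambda\kappa\tau}{u_0^2}\;,\qquad{\bf V}=m(\xi)\nabla u_0\;.
\ee
With $\theta=|\nabla f|^2/\kappa^2$ we find
\be
\nabla\cdot{\bf V}=u_0\lambda^2\kappa^2\left(\theta\mu+\frac q\lambda\right),\qquad
q=\frac{m\nabla^2f+\xi m'\,\nabla f\cdot\nabla\ln\kappa}{2\kappa^2}\;,
\ee
so that $|q|\le Cm$. Here and below $C$ denotes constants that depend only on $f$ and $\eta$. Outside the support of $f$ the integrand in (\ref{dual}) is non-positive. Inside it we write $u=u_0F(\xi,{\bf x})$, with $F$ arbitrary, and obtain
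\be\label{split}
{\cal J}[u]\le\lambda^3\int_{{\rm supp}f}d^3x\,\kappa^3\left\{\theta\,{\cal K}[F]
+\frac2\lambda\int\frac{d\xi}{\xi^2}(F-1)q-(1-\theta)\,{\cal E}[F]\right\},
\ee
where
\be
{\cal E}[F]=\int\frac{d\xi}{\xi^2}F^4F'^2\;,\qquad
{\cal K}[F]=\int\frac{d\xi}{\xi^2}\left[\frac{(1-m)^2}4+2(F-1)\mu\right]-{\cal E}[F]\;.
\ee

The Cauchy-Schwarz inequality gives $|F^3-1|\le(3{\cal E}\xi^3)^{1/2}$. For $F>0$ the quantity $|F-1|$ is bounded both by $|F^3-1|$ and by $|F^3-1|^{1/3}$. We use the first bound for $\xi<1$ and the second for $\xi>1$. Since $\int_1^\infty\xi^{-3/2}m\,d\xi$ converges, the last two terms in the braces in (\ref{split}) add up to at most
\be
\frac C\lambda\left({\cal E}^{1/2}+{\cal E}^{1/6}\right)-(1-\theta)\,{\cal E}\;.
\ee
As $1-\theta\ge\eta^2/\max\kappa^2>0$, the maximum of this expression over ${\cal E}\ge0$ tends to zero when $\lambda\to\infty$, uniformly in ${\bf x}$.

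Finally we regard ${\cal K}$ as a functional of $Y=F^3$. Its integrand depends on $Y$ through $2\mu Y^{1/3}-Y'^2/9$, which is concave because $\mu>0$. By (\ref{ode}) it is stationary at $F_*^3$. The boundary term in the first variation is proportional to (\ref{mom}) times $Y-F_*^3$. It vanishes at both ends, because $Y-F_*^3=O(\xi^{3/2})$ whereas (\ref{mom}) is $O(1/\xi)$ at the origin and $o(\xi^{-3/2})$ at infinity. Hence ${\cal K}[F]\le{\cal K}[F_*]$. An integration by parts gives $\int\xi^{-2}\,2(F_*-1)\mu\,d\xi=\frac12\int\xi^{-2}m(1-m)\,d\xi$, and so
\be
{\cal K}[F_*]=I_1-I_2=\frac16\;.
\ee
The upper limit of $W/\lambda^3$ is therefore at most $\frac23\int\kappa|\nabla f|^2d^3x$. Sending $\eta\to0$ completes the proof of (\ref{cubic}).

In terms of the distribution (\ref{prob}) the result reads
\be\label{tailP}
\ln|\Psi[\lambda f]|^2\simeq-\frac{|\lambda|^3}{6\pi^2{\cal P}}\int d^3x\,|\nabla f|^3\;.
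\ee
Large fluctuations of a given shape are rarer than in any Gaussian theory. At this order peaks and troughs are equally rare, even though the distribution is skewed near its centre. Once more $w$ does not appear.

\section{Discussion}

The universality found in~\cite{mag} is a property of the non-linear theory. Its origin is visible in (\ref{S0}) and (\ref{calF}). When sound is very fast, gravity forces the slices of constant $\phi$ to be shear-free and of constant mean curvature, and this ties the lapse to $\dot\zeta$. The bimetric action is then quadratic in the lapse, so the Hubble rate can be absorbed into $Q$ and the time variable. A radiation-like universe and an inflating one with the same $Q$ are left with the same scalar statistics.

Our results have a definite range of validity. They hold at leading order in $1/c_s^2$, with this limit taken before those of late times and large amplitude. The correlators are at tree level, and we have not addressed loops or the ultraviolet completion of a superluminal theory. Equations (\ref{main}) and (\ref{univ}) apply at the observed red tilt, but the closed forms (\ref{T}) and (\ref{cubic}) are for $n_S=1$. The value (\ref{tNL}) is far too small to be measured at present, so for now it provides a null test, which cannot be evaded by a different choice of $w$.

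Two further remarks concern the tail. First, (\ref{cubic}) is an exact statement about the functional (\ref{sup}), whereas (\ref{tailP}) also assumes that the real Euclidean branch dominates. On the solution (\ref{wave}) the quantities $\tau\partial_\tau\zeta=1-1/r$ and $\tau^2R_*=-2(3r^2-2)(r^2-1)/r^4$ are bounded, so no scale much shorter than the sound horizon is probed. The continued lapse $N=1-(1+\epsilon)(1-1/r)$ does pass through zero, but equations (\ref{E1})--(\ref{E4}) are regular there. Second, (\ref{tailP}) is the weight of a fixed profile. The distribution of a smoothed field at one point would require a further optimization over profiles.

The action (\ref{main}) does not depend on the initial state of $\zeta$, nor on the background being a power law. It should therefore be a useful starting point for the thermal scenario of~\cite{AM}, where it could take the analysis of~\cite{mylova} beyond the bispectrum.

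\begin{thebibliography}{99}
\bibitem{mag} J. Magueijo, Phys. Rev. D {\bf 79}, 043525 (2009), arXiv:0807.1689.
\bibitem{csdot} J. Magueijo, Phys. Rev. Lett. {\bf 100}, 231302 (2008), arXiv:0803.0859.
\bibitem{KP} J. Khoury and F. Piazza, JCAP {\bf 0907}, 026 (2009), arXiv:0811.3633.
\bibitem{MNP} J. Magueijo, J. Noller and F. Piazza, Phys. Rev. D {\bf 82}, 043521 (2010), arXiv:1006.3216.
\bibitem{NM} J. Noller and J. Magueijo, ``Non-Gaussianity in single field models without slow-roll'', arXiv:1102.0275.
\bibitem{JK} A. Joyce and J. Khoury, ``Strong coupling problem with time-varying sound speed'', arXiv:1107.3550.
\bibitem{bessada} D. Bessada, ``Non-Gaussian signatures of tachyacoustic cosmology'', arXiv:1206.0728.
\bibitem{AM} N. Afshordi and J. Magueijo, ``The critical geometry of a thermal Big Bang'', arXiv:1603.03312.
\bibitem{mylova} M. Mylova, M. Moschou, N. Afshordi and J. Magueijo, ``Non-Gaussian signatures of a thermal Big Bang'', arXiv:2112.08179.
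\bibitem{chen} X. Chen, B. Hu, M.-x. Huang, G. Shiu and Y. Wang, ``Large primordial trispectra in general single field inflation'', arXiv:0905.3494.
\bibitem{arroja} F. Arroja, S. Mizuno, K. Koyama and T. Tanaka, ``On the full trispectrum in single field DBI-inflation'', arXiv:0905.3641.
\bibitem{celoria} M. Celoria, P. Creminelli, G. Tambalo and V. Yingcharoenrat, ``Beyond perturbation theory in inflation'', arXiv:2103.09244.
\bibitem{crem} P. Creminelli, S. Renaux-Petel, G. Tambalo and V. Yingcharoenrat, ``Non-perturbative wavefunction of the universe in inflation with (resonant) features'', arXiv:2401.10212.
\bibitem{green} D. Green, K. Gupta and A. Premkumar, ``The quantum mechanics of rare events: from quantum walks to stochastic inflation'', arXiv:2608.06319.
\bibitem{LMS} D. H. Lyth, K. A. Malik and M. Sasaki, JCAP {\bf 0505}, 004 (2005), astro-ph/0411220.
\bibitem{taka} Y. Takamizu, S. Mukohyama, M. Sasaki and Y. Tanaka, ``Non-Gaussianity of superhorizon curvature perturbations beyond $\delta N$ formalism'', arXiv:1004.1870.
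\bibitem{CM} M. A. Clayton and J. W. Moffat, Phys. Lett. B {\bf 506}, 177 (2001).
\bibitem{BKSW} D. Bessada, W. H. Kinney, D. Stojkovic and J. Wang, Phys. Rev. D {\bf 81}, 043510 (2010), arXiv:0908.3898.
\bibitem{GM} J. Garriga and V. F. Mukhanov, Phys. Lett. B {\bf 458}, 219 (1999).
\bibitem{eft} C. Cheung, P. Creminelli, A. L. Fitzpatrick, J. Kaplan and L. Senatore, JHEP {\bf 0803}, 014 (2008), arXiv:0709.0293.
\bibitem{malda} J. Maldacena, JHEP {\bf 0305}, 013 (2003), astro-ph/0210603.
\bibitem{cusc} N. Afshordi, D. J. H. Chung and G. Geshnizjani, Phys. Rev. D {\bf 75}, 083513 (2007), hep-th/0609150.
\end{thebibliography}

\end{document}
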